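\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}{Corollary}

\def\RR{\mathbb{R}}
\def\Rd{\RR^d}
\def\EE{\mathbb{E}}
\def\cL{\mathcal{L}}
\def\loc{\mathrm{loc}}
\newcommand{\ind}{\mathbf{1}}

\title{Sharp Gaussian estimates for Schr\"odinger perturbations\\ by potentials of arbitrary sign and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the potentials $V$ for which the heat kernel of $\Delta+V$ is comparable with the Gauss--Weierstrass kernel, locally or globally in time. For $V\ge0$ this happens exactly when the bridge potential of $V$ is bounded and the form bound of $V$ is less than one. We also give a criterion for every locally integrable $V$, which in dimension one reduces to a Besov condition. As a consequence we decide, for all signs of $V$, in which dimensions sharp and plain Gaussian estimates are equivalent.
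\end{abstract}

\section{Introduction and main results}

Fix $d\ge1$ and denote the heat kernel of $\Delta$ by
\[
g(t,x,y)=(4\pi t)^{-d/2}e^{-|y-x|^2/(4t)},\qquad t>0,\ x,y\in\Rd .
\]
Let $X$ be the Brownian motion generated by $\Delta$, and let $\EE^t_{x,y}$ be the expectation for its bridge from $x$ to $y$ of duration $t$. For a Borel function $V\colon\Rd\to\RR$ with positive and negative parts $V^\pm$, the heat kernel of $\Delta+V$ is
\[
G(t,x,y)=g(t,x,y)\,\EE^t_{x,y}\big[e^{A_t^+}e^{-A_t^-}\big],\qquad A_t^\pm=\int_0^tV^\pm(X_s)\,ds,
\]
where $\infty\cdot0=0$. As in \cite{BDS}, this amounts to perturbing $g$ by $-V^-$ and then summing the perturbation series in $V^+$. The kernel $G$ is symmetric and satisfies the Chapman--Kolmogorov equations.

Let $T\in(0,\infty]$. We study the \emph{sharp} Gaussian estimates
\begin{equation}\label{sharp}
c_1\,g(t,x,y)\le G(t,x,y)\le c_2\,g(t,x,y),\qquad 0<t<T,\ x,y\in\Rd,
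\end{equation}
and the weaker \emph{plain} Gaussian estimates
\begin{equation}\label{plain}
c_1\,g(\varepsilon_1t,x,y)\le G(t,x,y)\le c_2\,g(\varepsilon_2t,x,y),\qquad 0<t<T,\ x,y\in\Rd .
\end{equation}
Here $c_1,c_2>0$ and $0<\varepsilon_1\le1\le\varepsilon_2$ are constants. The estimates are called \emph{global} if $T=\infty$ and \emph{local} if $T<\infty$. In the local case their validity does not depend on $T$.

Jakubowski and Szczypkowski \cite[Theorem~1]{JS} determined when \eqref{sharp} and \eqref{plain} are equivalent for $V\le0$. Our first theorem removes the sign restriction. Put
\[
D_T(V)=\sup_{x\in\Rd}\int_0^T\!\!\int_{\Rd}g(s,x,z)|V(z)|\,dz\,ds
\]
and consider the condition
\begin{equation}\label{oneside}
D_T(V^+)<\infty\quad\text{or}\quad D_T(V^-)<\infty .
\end{equation}
Every $V$ of fixed sign satisfies it.

\begin{thm}\label{T1}
Table~\ref{tab} shows whether \eqref{sharp} and \eqref{plain} are equivalent for all $V$ in the indicated class.
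\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{$V$ satisfies \eqref{oneside}} & arbitrary $V$\\
dimension & local & global & local or global\\
\hline\hline
$d\ge4$ & No$^{1)}$ & No$^{1)}$ & No$^{4)}$\\ \hline
$d=3$ & No$^{1)}$ & Yes$^{2)}$ & No$^{4)}$\\ \hline
$d=2$ & Yes$^{2)}$ & Yes$^{3)}$ & No$^{4)}$\\ \hline
$d=1$ & Yes$^{2)}$ & Yes$^{3)}$ & No$^{4)}$\\ \hline
\end{tabular}
\caption{Are sharp and plain estimates equivalent?}\label{tab}
\end{table}

\begin{rem}\rm
The superscripts have the following meaning.
\begin{enumerate}
\item[1)] There are counterexamples of either fixed sign. They come from \cite{JS}.
\item[2)] For $V\le0$, and for $V\ge0$ when $d=1$, this is contained in \cite{JS}.
\item[3)] Here either estimate forces $V=0$ a.e.
\item[4)] There is a smooth $V$ for which the global plain estimates hold and the local sharp estimates fail.
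\end{enumerate}
\end{rem}

The usual test for \eqref{sharp} is based on the bridge potential
\[
S(V,t,x,y)=\EE^t_{x,y}\int_0^t|V(X_s)|\,ds,\qquad
\|S(V)\|_{T,\infty}=\sup_{0<t<T,\ x,y\in\Rd}S(V,t,x,y).
\]
For $V\le0$, \eqref{sharp} is equivalent to $\|S(V)\|_{T,\infty}<\infty$, see \cite{Zh,MS,BDS}. For $V\ge0$ this condition is necessary, but the sufficient conditions in \cite{LS,Zh,MS,BHJ,BDS,JS} require smallness, for instance $\|S(V^+)\|_{h,\infty}<1$ for some $h>0$. The difficulty of characterizing \eqref{sharp} when $V$ takes positive values is pointed out in \cite{BDS}. For $d=3$, Beceanu and Goldberg \cite[Proposition~4.1]{BG} obtain $G\le cg$ under spectral assumptions, for $V$ in a subclass of the global Kato class. Global plain estimates are characterized by subcriticality in \cite{Ta,KKK}, under assumptions of Green-tightness type.

We replace smallness by the form inequality
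\begin{equation}\label{form}
\int V^+\varphi^2\,dx\le\beta\int\big(|\nabla\varphi|^2+(V^-+\lambda)\varphi^2\big)\,dx,\qquad\varphi\in H^1(\Rd).
\end{equation}

\begin{thm}\label{T2}
Suppose that \eqref{form} holds with $0<\beta<1$ and $\lambda\ge0$. Then for all $t>0$ and $x,y\in\Rd$,
\begin{equation}\label{expo}
\frac{G(t,x,y)}{g(t,x,y)}\le\exp\big(\lambda t+C_\beta\,S(V^+,t,x,y)\big),\qquad C_\beta=\frac{c_d}{(1-\beta)^{1+d/2}},
\end{equation}
where $c_d$ depends only on $d$.
\end{thm}

Jensen's inequality gives
\begin{equation}\label{jensen}
G/g\ge e^{S(V^+)-S(V^-)}\qquad\text{wherever }S(V^-)<\infty .
\end{equation}
So for $V\ge0$ and $\lambda=0$ we have $e^{S(V)}\le G/g\le e^{C_\beta S(V)}$ pointwise. The range $\beta<1$ is optimal (Corollary~\ref{C3}); we do not claim that the order of $C_\beta$ is. Theorem~\ref{T2} is a heat kernel counterpart of the bound of Frazier, Nazarov and Verbitsky \cite{FNV} for Green functions. Their proof uses the quasi-metric property, which $g$ lacks, and our argument is different.

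\begin{thm}\label{T3}
Let $T\in(0,\infty]$. Assume that $\|S(V^+)\|_{T,\infty}<\infty$ or $\|S(V^-)\|_{T,\infty}<\infty$, which is automatic for $V$ of fixed sign. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The sharp estimates \eqref{sharp} hold.
\item[\rm(b)] $\|S(V)\|_{T,\infty}<\infty$ and the plain estimates \eqref{plain} hold.
\item[\rm(c)] $\|S(V)\|_{T,\infty}<\infty$ and \eqref{form} holds with some $\beta\in(0,1)$ and $\lambda\ge0$, where $\lambda=0$ if $T=\infty$.
\end{enumerate}
\end{thm}

When both parts of $V$ are large they may cancel, and $S$ no longer decides the matter (Corollary~\ref{C4}). The next theorem covers this case too. We write $L_\alpha=\Delta+2\alpha\cdot\nabla+V$.

\begin{thm}\label{T4}
Let $V\in L^1_\loc(\Rd)$ and $T\in(0,\infty]$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The estimates \eqref{sharp} hold for every $t<T$ and almost every $(x,y)$.
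\item[\rm(b)] There is $M$ such that for all $\alpha\in\Rd$, all $t<T$ and almost every $x$,
\[
M^{-1}\le\int_{\Rd}G(t,x,y)\,e^{\alpha\cdot(y-x)-|\alpha|^2t}\,dy\le M .
\]
\item[\rm(c)] There are $M$ and $\lambda\ge0$, with $\lambda=0$ if $T=\infty$, such that for every $\alpha\in\Rd$ some function $h_\alpha$ satisfies $M^{-1}\le h_\alpha\le M$ and $|L_\alpha h_\alpha|\le\lambda h_\alpha$ in the sense of distributions.
\end{enumerate}
Moreover, \eqref{plain} holds in the sense of {\rm(a)} if and only if {\rm(c)} holds for $\alpha=0$. If $d=1$ or $V$ is locally bounded, the word ``almost'' may be omitted.
\end{thm}

Thus global sharp estimates hold exactly when each equation $(\Delta+V)u=|\alpha|^2u$ has a solution comparable with $e^{\alpha\cdot x}$, uniformly in $\alpha$. The statement about \eqref{plain} is the familiar $h$-transform principle \cite{Gr}. Constant drifts were used to study \eqref{sharp} in \cite{LS,MS}, through the potential of $|V|$.

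For $d\ge2$ we do not reduce (c) to an integral test outside the setting of Theorem~\ref{T3}. For $d=1$ we do.

\begin{thm}\label{T5}
Let $d=1$ and $V\in L^1_\loc(\RR)$. The local {\rm[}global\/{\rm]} plain estimates hold if and only if $V+k''/k$ is bounded {\rm[}vanishes\/{\rm]} for some positive $k$ with $\log k$ bounded. Given any such $k$, the local sharp estimates hold if and only if
\begin{equation}\label{Bloc}
\sup_{0<r\le1}\ \sup_{a\in\RR}\ \frac1r\int_a^{a+1/r}|k(x+r)-k(x)|^2\,dx<\infty .
\end{equation}
If $V+k''/k=0$, the global sharp estimates hold if and only if $k\in\dot B^{1/2}_{2,\infty}$, that is,
\begin{equation}\label{Bglob}
\sup_{r>0}\ \frac1r\int_\RR|k(x+r)-k(x)|^2\,dx<\infty .
\end{equation}
\end{thm}

Section~\ref{s2} contains facts about $S$ and the ground state transform. Theorem~\ref{T2} is proved in Section~\ref{s3}, and Theorems~\ref{T3}--\ref{T5} in Section~\ref{s4}. Corollaries and the proof of Theorem~\ref{T1} are in Section~\ref{s5}.

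We write $P_t$ for the operator with kernel $G(t,\cdot,\cdot)$, and $P^\alpha_t$ for the one with kernel
\[
G_\alpha(t,x,y)=G(t,x,y)\,e^{\alpha\cdot(y-x)-|\alpha|^2t}=\frac{G(t,x,y)}{g(t,x,y)}\,g(t,x+2\alpha t,y).
\]
The adjoint of $P_t^\alpha$ is $P_t^{-\alpha}$. We put $V_n=\min\{V,n\}$ and $V_{n,m}=\max\{V_n,-m\}$. Then $G$ is the limit of the heat kernels for $V_{n,m}$, first decreasing in $m$ and then increasing in $n$.

\section{Preliminaries}\label{s2}

\subsection{The bridge potential}

Integrating $g\,S(V)$ in $y$ gives $D_T(V)\le\|S(V)\|_{T,\infty}$. In low dimensions there is a converse:
\begin{equation}\label{low}
\|S(V)\|_{T,\infty}\le c\,D_T(V)\qquad\text{if $d\le2$, or if $d=3$ and $T=\infty$},
\end{equation}
with an absolute constant $c$. For $d\le2$ this is \cite[Theorem~4]{JS}, and for $d=3$ see \cite[Theorem~1.4 and (8)]{BDS}.

\begin{lem}\label{L:both}
{\rm(i)} If \eqref{sharp} holds and one of $\|S(V^\pm)\|_{T,\infty}$ is finite, then both are finite.

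{\rm(ii)} If \eqref{plain} holds and one of $D_T(V^\pm)$ is finite, then both are finite.
\end{lem}

\begin{proof}
Let $Z_s=e^{A_s^+}e^{-A_s^-}$ and
\[
J^\pm=\int_0^t\!\!\int G(s,x,z)V^\pm(z)g(t-s,z,y)\,dz\,ds=g(t,x,y)\,\EE^t_{x,y}\int_0^tV^\pm(X_s)Z_s\,ds .
\]
While $A^+$ and $A^-$ are finite, $dZ_s=V(X_s)Z_s\,ds$. If $A_t^+<\infty$, it follows that $\int_0^tV^-(X_s)Z_s\,ds\le1+\int_0^tV^+(X_s)Z_s\,ds$, because $Z$ vanishes once $A^-$ is infinite. If $A_t^-<\infty$, then $\int_0^tV^+(X_s)Z_s\,ds\le Z_t+\int_0^tV^-(X_s)Z_s\,ds$, trivially so when $A_t^+=\infty$. Hence
\[
J^-\le g+J^+\ \text{ where }S(V^+)<\infty,\qquad J^+\le G+J^-\ \text{ where }S(V^-)<\infty .
\]
This gives (i). In (ii) the relevant inequality holds, for fixed $t$ and $y$, for almost every $x$. We integrate it in $x$ and use $c_1\le\int G(s,x,z)\,dx\le c_2$.
\end{proof}

\subsection{The ground state transform}\label{s22}

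In this subsection $V\in L^1_\loc(\Rd)$, and $k$ is a Borel function such that
\begin{equation}\label{k}
M^{-1}\le k\le M,\qquad(\Delta+V)k=Wk\ \text{ in distributions},\qquad W\in L^\infty .
\end{equation}
Let $p$ be the heat kernel of $\cL=k^{-2}\operatorname{div}(k^2\nabla)+W$ with respect to $k^2dx$. By the Nash--Aronson theory in its weighted form \cite{SC}, $p$ is continuous and, with $c=c(d,M)$,
\begin{equation}\label{aronson}
c^{-1}e^{-\|W\|_\infty t}g(t/c,x,y)\le p(t,x,y)\le c\,e^{\|W\|_\infty t}g(ct,x,y).
\end{equation}

\begin{lem}\label{L:gs}
For every $t>0$ we have $G(t,x,y)=k(x)k(y)p(t,x,y)$ for almost every $(x,y)$. If $d=1$ or $V$ is locally bounded, this holds everywhere for the continuous version of $k$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the space of bounded, compactly supported $H^1$ functions. Mollification shows that a locally bounded function whose Laplacian is in $L^1_\loc$ belongs to $H^1_\loc$, and that its equation may be tested with elements of $\mathcal C$. In particular $k\,\mathcal C=\mathcal C$. Testing \eqref{k} with $\varphi^2/k$ gives
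\begin{equation}\label{gsr}
\int\big(|\nabla\varphi|^2-V\varphi^2\big)=\int\big(k^2|\nabla(\varphi/k)|^2-W\varphi^2\big)=:\mathcal E(\varphi),\qquad\varphi\in\mathcal C .
\end{equation}
The form $\mathcal E$ is closed on $kH^1$, has $\mathcal C$ as a core, and its semigroup has kernel $k(x)k(y)p(t,x,y)$.

By \eqref{gsr}, $\int V^+\varphi^2\le\int(|\nabla\varphi|^2+(V^-+\|W\|_\infty)\varphi^2)$ on $\mathcal C$. Since $\mathcal C$ is dense in $\mathcal D=H^1\cap L^2(V^-dx)$, the identity \eqref{gsr} extends to $\mathcal D$. The closed forms $\int(|\nabla\varphi|^2-V_n\varphi^2)$ on $\mathcal D$ correspond to the heat kernels for $V_n$. They decrease to $\mathcal E|_{\mathcal D}$, whose closure is $\mathcal E$. By the convergence theorem for decreasing forms with a closable limit \cite[Theorem~VIII.3.11]{Ka}, their semigroups converge strongly to that of $\mathcal E$. This proves the first claim.

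If $d=1$ or $V$ is locally bounded, then $k$ may be taken continuous and $V$ is locally in the Kato class. The kernels $G^R$ killed on leaving $B(0,R)$ are then continuous, increase to $G$, and satisfy $G^R(\epsilon,x,\cdot)\to\delta_x$ as $\epsilon\to0$ for $|x|<R$, see \cite[Chapter~3]{CZ}. The first two properties give $G\le k(x)k(y)p$ everywhere. The reverse inequality follows by letting $\epsilon\to0$ in
\[
G(t,x,y)\ge\iint G^R(\epsilon,x,z)\,k(z)k(w)p(t-2\epsilon,z,w)\,G^R(\epsilon,w,y)\,dz\,dw .\qedhere
\]
\end{proof}

For the rest of this subsection we use the version $k(x)k(y)p(t,x,y)$ of $G$. If $f$ grows at most exponentially, then $v(s)=k^{-1}P_sf$ is a weak solution of $\partial_sv=\cL v$. Fix $0<s_1<s_2$. By \eqref{aronson} and the Caccioppoli inequality, the norms of $v$ in $L^\infty$ and of $\nabla v$ in $L^2$ over $(s_1,s_2)\times B(x,1)$ grow at most exponentially in $|x|$. If $f$ has bounded support, or is a Dirac mass, they decay faster than any exponential. So when a function of the first kind is tested against one of the second kind, the errors caused by spatial cut-offs vanish in the limit. Also, mollification in time preserves weak solutions, which justifies the chain rule below.

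\begin{lem}\label{L:inv}
Let $h>0$ grow at most exponentially and satisfy $|L_\alpha h|\le\lambda h$ in distributions. Then $e^{-\lambda t}h\le P_t^\alpha h\le e^{\lambda t}h$ a.e.
\end{lem}

\begin{proof}
Put $U=e^{\alpha\cdot x}h$. Then $U\in H^1_\loc$, and $v=U/k$ is a weak solution of $\cL v=(|\alpha|^2+W_\alpha)v$ with $|W_\alpha|\le\lambda$. The Caccioppoli inequality gives the exponential growth bound for $\nabla v$. Let $f\ge0$ be bounded with bounded support. Testing with $k^{-1}P_sf$ shows that $F(s)=\int U\,P_sf$ satisfies $|F'-|\alpha|^2F|\le\lambda F$. Since $F(0+)=\int Uf$ and $P_s$ is symmetric, the claim follows.
\end{proof}

\begin{lem}\label{L:energy}
Let $u_0,w_0\ge0$ be bounded with bounded support; $u_0$ may also be a Dirac mass. For $0<s<t$ put
\[
u(s)=P_s^\alpha u_0,\qquad h(s)=P_s^\alpha1,\qquad w(s)=P^{-\alpha}_{t-s}w_0,\qquad f=u/h .
\]
For $\Phi\in C^\infty([0,\infty))$ let $I(s)=\int\Phi(f)\,hw\,dx$. Then
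\[
I(s_1)-I(s_2)=\int_{s_1}^{s_2}\!\!\int\Phi''(f)\,|\nabla f|^2\,hw\,dx\,ds,\qquad0<s_1<s_2<t .
\]
\end{lem}

\begin{proof}
By \eqref{aronson}, $f$, $h$ and $1/h$ are bounded on $[s_1,s_2]\times\Rd$. With $e_\alpha=e^{\alpha\cdot x+|\alpha|^2s}$, the functions $v_1=e_\alpha u/k$ and $v_2=e_\alpha h/k$ solve $\partial_sv=\cL v$, and $v_3=w/(e_\alpha k)$ solves $\partial_sv=-\cL v$. We have $f=v_1/v_2$ and $hw=v_2v_3k^2$. The chain rule gives, in the weak sense,
\[
(\partial_s-\cL)\big(v_2\Phi(f)\big)=-v_2\,\Phi''(f)|\nabla f|^2 .
\]
The terms with $W$ cancel because $v_2\Phi(v_1/v_2)$ is homogeneous of degree one. It remains to test this identity with $v_3$ with respect to $k^2dx$.
\end{proof}

\section{An exponential bound}\label{s3}

Under $\EE^t_{x,y}$ the law of $X_s$ is
\[
\mu_s(dz)=\frac{g(s,x,z)\,g(t-s,z,y)}{g(t,x,y)}\,dz,
\]
a Gaussian measure with covariance $2s(t-s)t^{-1}\mathrm{Id}$. Thus $S(V,t,x,y)=\int_0^t\int|V|\,d\mu_s\,ds$. For a Gaussian measure $\mu$ with scalar covariance and for $V$ bounded above, let
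\[
\Lambda(V,\mu)=\sup\Big\{\int\big(V\varphi^2-|\nabla\varphi|^2\big)\,d\mu:\ \varphi\in H^1(\mu),\ \int\varphi^2d\mu=1\Big\}.
\]
We first bound $\log(G/g)$ by the time integral of $\Lambda(V,\mu_s)$. Then we bound $\Lambda(V,\mu)$ in terms of $\int V^+d\mu$, uniformly in $\mu$.

\begin{lem}\label{L:usc}
If $U_j\le N$ for a constant $N$ and $U_j\to U$ a.e., then $\limsup_j\Lambda(U_j,\mu)\le\Lambda(U,\mu)$.
\end{lem}

\begin{proof}
We may assume that $\Lambda(U_j,\mu)$ converges to a finite limit. Near-maximizers $\varphi_j$ are then bounded in $H^1(\mu)$, which embeds compactly in $L^2(\mu)$. A subsequence converges weakly in $H^1(\mu)$, strongly in $L^2(\mu)$ and a.e. We conclude by lower semicontinuity of $\int|\nabla\varphi|^2d\mu$ and by Fatou's lemma for $(N-U_j)\varphi_j^2$.
\end{proof}

The next proposition is a version for bridges of the standard $L^2$ estimate for time-dependent Feynman--Kac semigroups, cf.\ \cite[Appendix~1]{KL} and \cite[Theorem~A.1]{Bi}. Since $\mu_s$ collapses to a point at both ends, here the estimate is pointwise.

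\begin{prop}\label{P:spec}
If $V$ is bounded, then $\displaystyle\log\frac{G(t,x,y)}{g(t,x,y)}\le\int_0^t\Lambda(V,\mu_s)\,ds$.
\end{prop}

\begin{proof}
The integrand is measurable, being a supremum of continuous functions of $s$. Assume first that $V$ is smooth with bounded derivatives. If $Y$ is the bridge from $0$ to $0$ of duration $1$, then
\[
u(s,z):=\frac{G(s,x,z)}{g(s,x,z)}=\EE\exp\Big(s\int_0^1V\big(x+r(z-x)+\sqrt s\,Y_r\big)\,dr\Big).
\]
So $u$ is smooth, its $z$-derivatives are bounded for $s\le t$, and $|\log u|\le s\|V\|_\infty$. Write $g_1=g(s,x,z)$ and $g_2=g(t-s,z,y)$. From $(\partial_s-\Delta)(g_1u)=Vg_1u$ and $(\partial_s-\Delta)g_1=0$ we get
\[
(\partial_s-\Delta)(g_1u^2)=2g_1\big(Vu^2-|\nabla u|^2\big).
\]
Since $(\partial_s+\Delta)g_2=0$, the function $J(s)=\int u(s,\cdot)^2\,d\mu_s$ satisfies
\[
J'(s)=2\int\big(Vu^2-|\nabla u|^2\big)\,d\mu_s\le2\Lambda(V,\mu_s)\,J(s).
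\]
As $J(0+)=1$ and $J(t-)=u(t,y)^2$, the claim follows.

For bounded Borel $V$ we mollify. The heat kernels converge pointwise by dominated convergence. On the right-hand side we use Lemma~\ref{L:usc} and the reverse Fatou lemma.
\end{proof}

\begin{lem}\label{L:key}
Let $V$ be bounded above and satisfy \eqref{form} with $0<\beta<1$. Then, for a suitable $c_d$ in \eqref{expo},
\[
\Lambda(V,\mu)\le\lambda+C_\beta\int V^+d\mu .
\]
\end{lem}

\begin{proof}
Translation and the scaling $(V,\lambda)\mapsto(\sigma^2V(\sigma\,\cdot),\sigma^2\lambda)$ preserve \eqref{form} and the claim. So let $\mu$ have the density $\rho(z)=(2\pi)^{-d/2}e^{-|z|^2/2}$. Constants $c$ below depend only on $d$. Put $B=B(0,\sqrt{2d})$. For $\chi\in H^1(\mu)$ we have $\chi\sqrt\rho\in H^1(\Rd)$, and integration by parts gives
\begin{equation}\label{ou}
\int|\nabla(\chi\sqrt\rho)|^2dz=\int|\nabla\chi|^2d\mu+\int\Big(\frac d2-\frac{|z|^2}4\Big)\chi^2d\mu\le\int|\nabla\chi|^2d\mu+\frac d2\int_B\chi^2d\mu .
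\end{equation}

Let $\varphi\in H^1(\mu)$ with $\int\varphi^2d\mu=1$. We may assume that $\varphi\ge0$ and $\int V^-\varphi^2d\mu<\infty$. For $a>0$ put $\chi=(\varphi-a)^+$ and $E=B\cap\{\chi>0\}$. By Chebyshev's inequality, $|E|\le ca^{-2}$. If $|E|\le|B|/2$, then H\"older's inequality and the Sobolev--Poincar\'e inequality for $\chi^2$ give
\[
\int_B\chi^2dz\le|E|^{1/d}\|\chi^2\|_{L^{d/(d-1)}(B)}\le c|E|^{1/d}\|\chi\|_{L^2(B)}\|\nabla\chi\|_{L^2(B)} .
\]
The density $\rho$ is comparable to $1$ on $B$, so $\int_B\chi^2d\mu\le ca^{-4/d}\int|\nabla\chi|^2d\mu$.

Let $\eta=(1-\beta)/3$ and $a^2=c'\eta^{-d/2}$. If $c'=c'(d)$ is large, then $|E|\le|B|/2$ and the right-hand side of \eqref{ou} is at most $(1+\eta)\int|\nabla\chi|^2d\mu$. We apply \eqref{form} to $\chi\sqrt\rho$ and use $0\le\chi\le\varphi$ and $|\nabla\chi|\le|\nabla\varphi|$. This yields
\[
\int V^+\chi^2d\mu\le\beta(1+\eta)\Big(\int\big(|\nabla\varphi|^2+V^-\varphi^2\big)d\mu+\lambda\Big).
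\]
Finally, $\varphi^2\le(a+\chi)^2\le(1+1/\eta)a^2+(1+\eta)\chi^2$ and $\beta(1+\eta)^2=(1-3\eta)(1+\eta)^2\le1$. Therefore
\[
\int\big(V\varphi^2-|\nabla\varphi|^2\big)d\mu\le\lambda+(1+1/\eta)\,a^2\int V^+d\mu ,
\]
and $(1+1/\eta)a^2\le c_d(1-\beta)^{-1-d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Each $V_n$ satisfies \eqref{form}; let $G_n$ be its heat kernel. We apply Proposition~\ref{P:spec} to $V_{n,m}$ and let $m\to\infty$. Since $\Lambda(V_{n,m},\mu_s)\le n$, the reverse Fatou lemma and Lemmas~\ref{L:usc} and~\ref{L:key} give
\[
\log\frac{G_n(t,x,y)}{g(t,x,y)}\le\int_0^t\limsup_{m\to\infty}\Lambda(V_{n,m},\mu_s)\,ds\le\lambda t+C_\beta S(V^+,t,x,y).
\]
Now let $n\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{T3}--\ref{T5}}\label{s4}

\subsection{Proof of Theorem~\ref{T3}}

Lemma~\ref{L:both}(i) shows that (a) implies (b). By \eqref{expo} and \eqref{jensen}, (c) implies (a).

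Assume (b). We derive \eqref{form} from a bounded gauge by Schur's test, as is done in \cite[Section~3]{FNV}. We have $D_T(V)<\infty$. For $\kappa>0$ let
\[
w=1+\int_0^\infty e^{-\kappa t}P_tV^+\,dt .
\]
If $T=\infty$, the upper bound in \eqref{plain} gives $w\le1+c_2D_\infty(V)$ for every $\kappa$. Let $T<\infty$ and $\tau=T/2$. Then $\int_0^\tau P_tV^+dt\le c_2D_{\varepsilon_2\tau}(V)$, which is finite because $D_t(V)$ is subadditive in $t$. Also $P_{j\tau}1\le c_2^j$. So $w$ is bounded once $c_2e^{-\kappa\tau}<1$. In both cases fix $M>1$ with $w\le M$, independent of $\kappa$ if $T=\infty$, and put $\beta=1-1/M$.

The operator $Rf(x)=\EE_x\int_0^\infty e^{-\kappa t-A_t^-}f(X_t)\,dt$ has a symmetric nonnegative kernel. It is the inverse of the self-adjoint operator with the form $\int(|\nabla\varphi|^2+(V^-+\kappa)\varphi^2)$. The Markov property and the identity $1+\int_0^tV^+(X_s)e^{A_t^+-A_s^+}ds=e^{A_t^+}$ give
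\[
R(V^+w)=w-1\le\beta w .
\]
Let $Q=\min\{V^+,n\}$. Then $R(Qw)\le\beta w$, so by Schur's test $f\mapsto R(Qf)$ has norm at most $\beta$ on $L^2(Q\,dx)$. Equivalently, $\|Q^{1/2}R^{1/2}\|^2_{L^2\to L^2}\le\beta$, that is,
\[
\int Q\varphi^2\le\beta\int\big(|\nabla\varphi|^2+(V^-+\kappa)\varphi^2\big).
\]
We let $n\to\infty$, and also $\kappa\to0$ if $T=\infty$. This proves (c).\qed

\subsection{Proof of Theorem~\ref{T4}}

The integral in (b) is $P_t^\alpha1(x)$. Clearly (a) implies (b).

\medskip\noindent\emph{Step 1: {\rm(b)} and {\rm(c)} are equivalent.}
Assume (b) with $M>1$, and put $u(t)=P_t^\alpha1$. By the semigroup property, $M^{-1-2t/T}\le u(t)\le M^{1+2t/T}$ a.e.\ for all $t>0$. For bounded potentials, $u$ is a distributional solution of $\partial_tu=L_\alpha u$ on $[0,\infty)\times\Rd$ with $u(0)=1$. The same holds for $V$: we pass to the limit in $V_{n,m}$, first in $m$ and then in $n$, by dominated convergence and $V\in L^1_\loc$. For large $\kappa$ it follows that
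\[
h=\kappa\int_0^\infty e^{-\kappa t}u(t)\,dt\qquad\text{satisfies}\qquad L_\alpha h=\kappa(h-1).
\]
If $T<\infty$, the choice $\kappa=4T^{-1}\log M$ gives $(2M)^{-1}\le h\le2M$, which is (c). If $T=\infty$, every $\kappa>0$ is allowed and $M^{-1}\le h\le M$. A weak-$*$ limit point as $\kappa\to0$ then satisfies $L_\alpha h=0$.

Conversely, assume (c). Then $k=h_0$ satisfies \eqref{k}, and Lemma~\ref{L:inv} gives $M^{-2}e^{-\lambda t}\le P_t^\alpha1\le M^2e^{\lambda t}$.

The plain estimates imply (b) for $\alpha=0$, and hence (c) for $\alpha=0$ by the argument above. The converse follows from Lemma~\ref{L:gs} and \eqref{aronson}. Lemma~\ref{L:gs} also gives the last sentence of the theorem.

\medskip
It remains to derive (a) from (b) and (c). We take $k=h_0$ and use the version $k(x)k(y)p(t,x,y)$ of $G$. Since $p$ is continuous, after increasing $M$ we may assume that \eqref{k} holds and that (b) holds for every $x$. From now on constants depend only on $d$ and $M$. We combine the exponential conjugation of Davies \cite{Da} with the two estimates of Nash \cite{Na}. The weights in Lemma~\ref{L:energy} remove all dependence on $\alpha$.

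\medskip\noindent\emph{Step 2: the upper bound.}
Let $t<T$. We apply Lemma~\ref{L:energy} with bounded $u_0$ and $\Phi(f)=f^2$, and let $w_0\uparrow1$. By monotone convergence the identity persists with $w(s)=P^{-\alpha}_{t-s}1$. Then $M^{-2}\le hw\le M^2$, and $\|f(s)\|_1\le M^2\|u_0\|_1$. Nash's inequality $\|f\|_2^{2+4/d}\le c\|\nabla f\|_2^2\|f\|_1^{4/d}$ gives
\[
I'(s)\le-c\,\|u_0\|_1^{-4/d}I(s)^{1+2/d}\qquad\text{for a.e. }s\in(0,t).
\]
Hence $\|P_s^\alpha\|_{L^1\to L^2}\le Cs^{-d/4}$ for all $s<T$ and all $\alpha$. By duality and the semigroup property, $G_\alpha(t,x,y)\le Ct^{-d/2}$ almost everywhere. By continuity of $p$ this holds everywhere, with a larger $C$. Choosing $\alpha=(y-x)/(2t)$ we get $G\le Cg$ for $t<T$. Consequently, for every $\alpha$,
\begin{equation}\label{up}
G_\alpha(s,z,z')\le C\,g(s,z+2\alpha s,z'),\qquad0<s<T .
\end{equation}

\medskip\noindent\emph{Step 3: the lower bound.}
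By scaling we may assume that $t=1<T$. Fix $x,y$ and put $\alpha=(y-x)/2$. We must show that $G_\alpha(1,x,y)\ge c$. Let $J=[1/3,2/3]$ and
\[
u(s,z)=G_\alpha(s,z,y),\qquad u^*(s,z)=G_\alpha(1-s,x,z),\qquad B_s=B(y-2\alpha s,R).
\]
By (b), $\int u(s,z)\,dz\ge1/M$. By \eqref{up}, $u(s,z)\le Cg(s,z,y-2\alpha s)$. So there are constants $R$ and $c_0>0$ such that
\begin{equation}\label{mass}
u(s,\cdot)\le C,\qquad|\{z\in B_s:\ u(s,z)\ge c_0\}|\ge c_0,\qquad s\in J .
\end{equation}

Let $w_0=\ind_{B(x,R')}$, so that $w(s,z)=\int_{B(x,R')}G_\alpha(1-s,z',z)\,dz'$. The corresponding integral over $\Rd$ is at least $1/M$. For $z\in B_s$ the point $z-2\alpha(1-s)$ lies in $B(x,R)$. By \eqref{up} we can therefore fix a constant $R'$ such that $w(s,\cdot)\ge1/(2M)$ on $B_s$ for $s\in J$. Moreover, $\int w(s,z)\,dz\le M|B(x,R')|$.

We apply Lemma~\ref{L:energy} with $u_0=\delta_y$ and $\Phi(f)=-\log(\epsilon+f)$. Put $F=\log(\epsilon+f)$ and $L=\log(1/\epsilon)$. For small $\epsilon$ we have $|F|\le L$ on $J\times\Rd$, so $|I(s)|\le CL$ on $J$. Thus
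\[
\int_J\int_{B_s}|\nabla F|^2\,dz\,ds\le CL .
\]
On $\{u<\epsilon\}$ we have $F\le-L+C$, and on $\{u\ge c_0\}$ we have $F\ge-C$. For small $\epsilon$, \eqref{mass} and the Poincar\'e inequality give
\[
c_0\frac{L^2}4\,|\{z\in B_s:u(s,z)<\epsilon\}|\le\int_{B_s}\int_{B_s}|F(z)-F(z')|^2dz\,dz'\le C\int_{B_s}|\nabla F|^2dz .
\]
Let $\Omega=\{(s,z):s\in J,\ z\in B_s\}$. We have shown that $|\Omega\cap\{u<\epsilon\}|\le C/L$. Fix $\epsilon=\epsilon(d,M)$ so that this is at most $|\Omega|/3$.

Now $u^*(s,z)=G_{-\alpha}(1-s,z,x)$ and $x+2\alpha(1-s)=y-2\alpha s$. So the same argument, with $(x,y,\alpha,s)$ replaced by $(y,x,-\alpha,1-s)$, gives $|\Omega\cap\{u^*<\epsilon\}|\le|\Omega|/3$. Averaging the Chapman--Kolmogorov equation over $s\in J$, we obtain
\[
G_\alpha(1,x,y)=3\int_J\int u^*u\,dz\,ds\ge\epsilon^2|\Omega| .
\]
This proves (a).\qed

\subsection{Proof of Theorem~\ref{T5}}

The claim about plain estimates is part of Theorem~\ref{T4}. Adding a bounded function to $V$ does not affect local estimates, so we assume that $k''+Vk=0$. Put $q=\log k$ and $N=\|q\|_\infty$. Then $q'$ is locally absolutely continuous and $q''+q'^2=-V$. In \eqref{Bloc} and \eqref{Bglob} we may replace $k$ by $q$. Constants below do not depend on $\alpha$.

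\medskip\noindent\emph{Step 1: a solution of $L_\alpha h=0$.}
Let $\alpha>0$. The equation
\[
\chi'=\alpha\sinh\big(2(q-\chi)\big)
\]
leaves $[-N,N]$ forward invariant. A limit point of the solutions with $\chi(-n)=0$ is therefore a solution on $\RR$ with $|\chi|\le N$. Put
\[
\psi=q-\chi,\qquad\Theta(x)=\alpha\int_0^x(\cosh2\psi-1),\qquad h=e^{\psi+\Theta}.
\]
Since $|\psi|\le2N$, we have
\begin{equation}\label{cmp}
c\alpha\psi^2\le\Theta'\le C\alpha\psi^2,\qquad\chi'=b\,\psi\quad\text{with}\quad2\alpha\le b(x)\le C\alpha .
\end{equation}
The logarithmic derivative of $e^{\alpha x}h$ is $\varrho=q'+\alpha e^{-2\psi}$. Using $\psi'=q'-\alpha\sinh2\psi$ we find
\[
\varrho'+\varrho^2=q''+q'^2+2\alpha^2e^{-2\psi}\sinh2\psi+\alpha^2e^{-4\psi}=\alpha^2-V .
\]
Hence $L_\alpha h=0$. As $h$ grows at most exponentially, Lemma~\ref{L:inv} gives $P_t^\alpha h=h$.

Let $\ell=\max\{1,\alpha\}$ in the local case and $\ell=\infty$ in the global case. Consider the condition
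\begin{equation}\label{star}
\alpha\int_I\psi^2\le C\qquad\text{for all $\alpha>0$ and all intervals $I$ of length $\ell$}.
\end{equation}
In the local case it is automatic for $\alpha\le1$.

\medskip\noindent\emph{Step 2: \eqref{star} is equivalent to \eqref{Bloc}, respectively \eqref{Bglob}.}
Put $r=1/\alpha$, with $\alpha\ge1$ in the local case. By \eqref{cmp},
\[
|q(x+r)-q(x)|\le|\psi(x+r)|+|\psi(x)|+\frac Cr\int_x^{x+r}|\psi| .
\]
So \eqref{star} implies $\|q(\cdot+r)-q\|^2_{L^2(I)}\le Cr$ for $|I|=\ell$, which is the required condition.

Conversely, assume that condition. Let $q_r(x)=r^{-1}\int_0^rq(x+s)\,ds$ and $H=|q-q_r|+|q(\cdot+r)-q|$. Then $\|H\|_{L^2(I)}^2\le Cr$ whenever $|I|=\ell$; in the local case we use that $\ell\le1/s$ for $s\le r$. The bounded function $\zeta=\chi-q_r$ solves $\zeta'+b\zeta=b(q-q_r)-q_r'$. Hence
\[
|\zeta(x)|\le C\alpha\int_0^\infty e^{-2\alpha s}H(x-s)\,ds .
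\]
By Minkowski's inequality, $\|\zeta\|^2_{L^2(I)}\le Cr$. Since $\psi=q-q_r-\zeta$, we obtain \eqref{star}.

\medskip\noindent\emph{Step 3: the sharp estimates imply \eqref{star}.}
The function $\Theta$ is nondecreasing, so for $t<T$,
\[
Ce^{\Theta(x)}\ge h(x)=P_t^\alpha h(x)\ge c_1\int_{x+2\alpha t}^\infty g(t,x+2\alpha t,y)h(y)\,dy\ge c\,e^{\Theta(x+2\alpha t)} .
\]
In the local case take $T=1$ and $t=1/2$. In the global case let $t\to\infty$. Now \eqref{star} follows from \eqref{cmp}.

\medskip\noindent\emph{Step 4: \eqref{Bloc} and \eqref{Bglob} imply the respective sharp estimates.}
We verify Theorem~\ref{T4}(c). We take $h_0=k$. Both conditions are invariant under $x\mapsto-x$, so it suffices to treat $\alpha>0$. By Step~2, \eqref{star} holds. In the global case $\Theta$ is then bounded uniformly in $\alpha$, and we take $h_\alpha=h$.

In the local case $\int_I\Theta'\le C$ on each $I=[j\ell,(j+1)\ell]$, $j\in\mathbb Z$. Placing a multiple of a rescaled bump function on each of these intervals, we get a smooth $\omega$ with
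\[
0\le\omega\le C/\ell,\qquad|\omega'|\le C,\qquad\int_Ik^{-2}\omega=\int_I\Theta' .
\]
Let $\Gamma(x)=\int_0^xk^{-2}\omega$ and $h_\alpha=he^{-\Gamma}$. Then $|\Theta-\Gamma|\le C$, so $|\log h_\alpha|\le C$. Since $\Gamma''=k^{-2}\omega'-2q'\Gamma'$,
\[
\frac{L_\alpha h_\alpha}{h_\alpha}=-\Gamma''+\Gamma'^2-2\varrho\,\Gamma'=-k^{-2}\omega'+\Gamma'^2-2\alpha e^{-2\psi}\Gamma' .
\]
This is bounded uniformly in $\alpha$, because $\alpha\le\ell$.\qed

\section{Corollaries and proof of Theorem~\ref{T1}}\label{s5}

We start with an explicit description of the nonnegative potentials with sharp estimates.

\begin{cor}\label{C1}
Let $V\ge0$.
\begin{enumerate}
\item[\rm(i)] The local sharp estimates hold if and only if $\|S(V)\|_{1,\infty}<\infty$ and the relative form bound of $V$ with respect to $-\Delta$ is less than $1$. For $d\le2$ the first condition means $D_1(V)<\infty$.
\item[\rm(ii)] For $d\ge3$ the global sharp estimates hold if and only if $\int V\varphi^2\le\beta\int|\nabla\varphi|^2$ on $H^1(\Rd)$ for some $\beta<1$, and
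\[
\sup_{x,y\in\Rd}\int_{\Rd}\frac{e^{-(|z||y|-z\cdot y)/2}}{|z|^{d-2}}\,(1+|z||y|)^{(d-3)/2}\,V(x+z)\,dz<\infty .
\]
\end{enumerate}
\end{cor}

\begin{proof}
We use Theorem~\ref{T3} and \eqref{low}. The supremum in (ii) is comparable with $\|S(V)\|_{\infty,\infty}$ by \cite[Theorem~1.4]{BDS}.
\end{proof}

Recall that $V$ is in the Kato class if $D_t(V)\to0$ as $t\to0$. Within this class the sign of $V$ turns out to be irrelevant.

\begin{cor}\label{C2}
Let $V$ be in the Kato class and have fixed sign. Then the local sharp estimates hold if and only if $\|S(V)\|_{1,\infty}<\infty$. In particular, they hold for $V$ if and only if they hold for $\theta V$, for any real $\theta\ne0$.
\end{cor}

\begin{proof}
Kato class potentials have relative form bound zero \cite{Si}, so \eqref{form} holds with some $\beta<1$ and $\lambda\ge 0$. We apply Theorem~\ref{T3}.
\end{proof}

The next two corollaries show that the hypotheses of Theorems~\ref{T2} and~\ref{T3} cannot be dropped.

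\begin{cor}\label{C3}
For $d\ge3$, $\beta=1$ and $\lambda=0$, the bound \eqref{expo} is false with any finite constant in place of $C_\beta$.
\end{cor}

\begin{proof}
Take $0\le V\in C_c^\infty(\Rd)$, normalized so that the best constant in \eqref{form} with $\lambda=0$ is $1$. The supremum in Corollary~\ref{C1}(ii) is at most a multiple of $D_\infty(V)+\|V\|_{d/2}$ by \cite[Section~1.1]{BDS}, so $S(V)$ is bounded. Then \eqref{expo} would give the global sharp estimates, contrary to Corollary~\ref{C1}(ii).
\end{proof}

\begin{cor}\label{C4}
In every dimension there are smooth potentials $V$ and $\widetilde V$ such that
\begin{enumerate}
\item[\rm(i)] the global sharp estimates hold for $V$, although $D_\infty(V^+)=D_\infty(V^-)=\infty$;
\item[\rm(ii)] the global plain estimates hold for $\widetilde V$, but the local sharp estimates fail.
\end{enumerate}
\end{cor}

\begin{proof}
If a potential depends only on $x_1$, then $G$ is the product of a one-dimensional heat kernel and the Gaussian kernel in the other variables. So we may assume that $d=1$. We use Theorem~\ref{T5} with potentials of the form $-k''/k$.

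For (i) let $k=1+\eta$, where $0\le\eta\in C_c^\infty(\RR)$ and $\eta\not\equiv0$. Then \eqref{Bglob} holds. Both $V^+$ and $V^-$ are nontrivial, and $\int_0^\infty g(s,x,z)\,ds=\infty$.

For (ii) let $k(x)=2+\sin(x^2)$. Then
\[
k(x+r)-k(x)=2\cos\big(x^2+xr+r^2/2\big)\sin\big(xr+r^2/2\big).
\]
For $r\le1$ and $x\in[1/r,2/r]$ we have $1\le xr+r^2/2\le5/2$, so the sine is bounded below. The mean of the squared cosine over this interval tends to $1/2$ as $r\to0$. Thus for small $r$ the integral in \eqref{Bloc} with $a=1/r$ is at least $c/r$, and \eqref{Bloc} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Sharp estimates always imply plain ones. Let $d\le2$, or let $d=3$ and $T=\infty$. Assume \eqref{oneside} and \eqref{plain}. By Lemma~\ref{L:both}(ii), $D_T(V)<\infty$. By \eqref{low}, $\|S(V)\|_{T,\infty}<\infty$, so Theorem~\ref{T3} gives \eqref{sharp}. This proves all the positive entries. If $d\le2$ and $T=\infty$, then $D_\infty(V)<\infty$ forces $V=0$ a.e.

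For $d\ge4$, \cite[Corollary~4]{JS} provides potentials of either fixed sign for which the global plain estimates hold and the local sharp ones fail. For $d=3$, \cite[Theorem~3]{JS} provides $V\le0$ in the Kato class with $\|S(V)\|_{T,\infty}=\infty$ for every $T$. Both $V$ and $-V$ have local plain estimates \cite[Theorem~B.7.1]{Si}, \cite[Theorem~1A]{MS}. By Lemma~\ref{L:both}(i), neither has sharp ones.

The last column follows from Corollary~\ref{C4}(ii).
\end{proof}

\end{document}
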